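\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb,booktabs}
\theoremstyle{change}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Si}{{\rm Si}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\mat}[4]{{\setlength{\arraycolsep}{0.7mm}\left[\begin{array}{cc}#1&#2\\#3&#4\end{array}\right]}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1ex}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\hspace{0.1em}}{\hfill\qed\vspace{2ex}}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
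\end{center}
\begin{center}
{\bf\Large Oldforms and newforms for $\GSp(4)$:\\[0.5ex] Siegel vectors of arbitrary level}

\vspace{3ex}
\begin{minipage}{75ex}
\small{\sc Abstract}. We prove that the vectors fixed by the Siegel congruence subgroups in an irreducible representation of $\GSp_4$ over a $p$-adic field form a free module over three level raising operators, provided that the residue field has at least four elements and three types of representations are excluded. For odd $p$ we count the generators at all large levels, and for non-generic representations we express their total number in terms of Bessel models. This gives an Atkin--Lehner decomposition for Siegel cusp forms of degree $2$ on $\Gamma_0(N)$, for every $N$ prime to $6$.
\end{minipage}
\end{center}

\section{Introduction}
The theory of Atkin and Lehner \cite{AL} writes every elliptic cusp form on $\Gamma_0(N)$ uniquely in terms of newforms. Its local version is due to Casselman \cite{Cas}. For Siegel modular forms of degree $2$, Roberts and Schmidt \cite{NF} found a theory of the same quality for the paramodular groups. For the Siegel congruence subgroups $\Gamma_0(N)$, on which theta series and Yoshida lifts live, there has been no comparable structure theorem.

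The local problem is the following. Let $(\pi,V)$ be an irreducible, admissible representation of $\GSp_4$ over a $p$-adic field with $q$ residue classes. Let $V(n)$ be the space of \emph{Siegel vectors} of level $\p^n$, that is, of vectors fixed by the local analogue of $\Gamma_0(p^n)$. One wants to know how large $V(n)$ is, and which part of it comes from lower levels.

For $n\leq1$ this was settled by Schmidt \cite{Sch}, and Pitale and Schmidt \cite{PS} described the same vectors inside the Bessel models of $\pi$. The dimension of $V(2)$ was found by Roy, Schmidt and Yi \cite{RSY} over ${\mathbb Q}_2$ and by Cohen \cite{Co1} in general. Cohen \cite{Co2} also treated all $n$ for the non-generic supercuspidal representations of depth zero. On the classical side, Ibukiyama and Katsurada \cite{IK} proved a theorem of Atkin--Lehner type for forms whose primitive Fourier coefficients vanish. Here we consider all levels and representations of any depth.

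There are three natural level raising operators $\lambda_0,\lambda_1,\lambda_2$, which raise $n$ by $1$, $1$ and $2$. Classically they send $F(Z)$ to
$$
 F(Z),\qquad F(pZ),\qquad\sum_{g}F(gZ\,^tg),
$$
where $g$ runs through the integral matrices of determinant $p$ modulo $\SL_2(\Z)$ on the left. Our first main result, Theorem \ref{oldthm}, says that \emph{$\bigoplus_nV(n)$ is a free module over $\C[\lambda_0,\lambda_1,\lambda_2]$}. It holds if $q\geq4$, and it is false for $q=3$. We have to exclude the one-dimensional representations and the non-unitary types IVb and IVc, none of which occurs in a cusp form. The free generators will be called \emph{newforms}. They are counted by the coefficients of
\begin{equation}\label{Pdef}
 P_\pi(t)=(1-t)^2(1-t^2)\sum_{n=0}^\infty\dim V(n)\,t^n .
\end{equation}

For the remaining results $q$ is odd. In Sect.\ \ref{cosetsec} we show that for an unramified principal series representation $P_\pi$ is
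\begin{equation}\label{nudef}
 \nu(t)=(1+t+t^2)^2\,\frac{1-t^4}{1-qt^4}+t^2(1+t)^2 .
\end{equation}
Our second main result, Theorem \ref{largethm}, says that this series is universal. If $\pi$ is \emph{any} generic representation, then $P_\pi-\nu$ is a polynomial. If $\pi$ is not generic, then $P_\pi$ is a polynomial. Thus a generic representation has newforms at every large level, their number does not depend on the representation, and $\dim V(n)$ grows like $q^{n/4}$. In particular, no finite set of commuting level raising operators can produce all its Siegel vectors from finitely many. A non-generic representation has only finitely many newforms, and Theorem \ref{besselthm} shows that they are counted by its Bessel models.

As an application, Table \ref{table} gives $\dim V(n)$ for every $n$ and every Iwahori-spherical representation. In Sect.\ \ref{globalsec} we deduce the decomposition of $S_k(\Gamma_0(N))$.

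These results fall short of a closed formula in one respect. For a general $\pi$ we do not determine the finitely many exceptional coefficients of $P_\pi$, and we give no explicit bound for the level at which they stop.

\section{Basic facts and definitions}
Throughout, $F$ is a non-archimedean local field of characteristic zero, with ring of integers $\OF$, maximal ideal $\p=\varpi\OF$, valuation $v$ and $q=\#\OF/\p$. The character $\psi$ of $F$ has conductor $\OF$. We write $[a,b,c]$ for the symmetric matrix $\mat abbc$, and use the same notation for sets of matrices. We put $\Sym(\mathfrak a)=[\mathfrak a,\mathfrak a,\mathfrak a]$.

\subsubsection*{Groups}
Let $G=\GSp_4(F)$, defined by the form $\mat{}{1_2}{-1_2}{}$. Let $Z$ be its center and $K=\GSp_4(\OF)$. The Borel, Siegel and Klingen parabolic subgroups are $B$, $P$ and $Q$. Put
$$
 m(A,\mu)=\mat A{}{}{\mu\,^t\!A^{-1}},\qquad n(X)=\mat1X{}1,\qquad\bar n(Y)=\mat1{}Y1 .
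$$
These elements form the groups $M$, $N$ and $\bar N$. Let $N(\mathfrak a)$ and $\bar N(\mathfrak a)$ be the subgroups with $X,Y\in\Sym(\mathfrak a)$. Let $M(\OF)=M\cap K$, and let $M(\p^k)$ be its principal congruence subgroup. For $n\geq0$ the \emph{Siegel congruence subgroup} $\Si(n)$ is generated by $N(\OF)$, $M(\OF)$ and $\bar N(\p^n)$. Thus $\Si(0)=K$, and for $n\geq1$ the group $\Si(n)$ is the product of these three groups in any order.

The representation $(\pi,V)$ is always irreducible and admissible with trivial central character. (An unramified central character can be removed by twisting.) We use the types I, IIa, \dots\ of \cite{NF}. Let $V(n)=V^{\Si(n)}$, and $V(n)=0$ for $n<0$.

\subsubsection*{Level raising operators}
Let $a_1=m(1,\varpi)$ and $a_2=m({\rm diag}(\varpi^{-1},1),1)$. For $f\in V(n)$, the vector $\pi(a_2)f$ is fixed by
\begin{equation}\label{a2inv}
 n([\p^{-2},\p^{-1},\OF]),\qquad\bar n([\p^{n+2},\p^{n+1},\p^n]),\qquad m(\Gamma_0(\p),\OF^\times),
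\end{equation}
where $\Gamma_0(\p^c)\subset\GL_2(\OF)$ is defined by $A_{21}\in\p^c$. We define $\lambda_0,\lambda_1:V(n)\to V(n+1)$ and $\lambda_2:V(n)\to V(n+2)$ by
$$
 \lambda_0f=f,\qquad\lambda_1f=\pi(a_1)f,\qquad\lambda_2f=\sum_{A\in\GL_2(\OF)/\Gamma_0(\p)}\pi(m(A,1)a_2)f .
$$
They commute, because they come from the spherical Hecke algebra of $M$. Put
$$
 V'(n)=\lambda_0V(n-1)+\lambda_1V(n-1).
$$
We let $V^{\rm new}(n)$ be any complement of $V'(n)+\lambda_2V(n-2)$ in $V(n)$.

Let $E$ be the operator that averages over $n([0,0,\p^{-1}])$, and let $E'_n$ average over $\bar n([\p^{n-1},0,0])$. These two root groups commute, so $E$ and $E'_n$ are commuting projections.

\subsubsection*{Frequencies}
Let $C\geq1$ and $n\geq3C$. Then $N(\OF)M(\p^C)\bar N(\p^n)$ is normal in $N(\p^{-C})M(\OF)\bar N(\p^{n-C})$, with quotient
$$
 M(\OF/\p^C)\ltimes\big(\Sym(\p^{-C}/\OF)\oplus\Sym(\p^{n-C}/\p^n)\big).
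$$
The fixed space of this normal subgroup is therefore a direct sum of eigenspaces $V_n(\xi)$. Here $\xi$ is a pair consisting of a character of $N(\p^{-C})$ and a character of $\bar N(\p^{n-C})$. We call $\xi$ a \emph{frequency}. The group $M(\OF)$ permutes the $V_n(\xi)$, and its invariants form $V(n)$.

Call $\xi$ \emph{primitive} if it is non-trivial both on $N(\p^{-1})$ and on $\bar N(\p^{n-1})$. The vectors in $V(n)$ fixed by these two groups form $\lambda_1V(n-1)$ and $\lambda_0V(n-1)$, respectively. Hence projection to the primitive frequencies gives
\begin{equation}\label{primeq}
 V(n)/V'(n)\cong\Big(\bigoplus_{\xi\text{ primitive}}V_n(\xi)\Big)^{M(\OF)}.
\end{equation}
If $q$ is odd, we write $\xi=(u,w)$ with $u,w\in\Sym(\OF)$ taken modulo $\p^C$, the characters being $\psi(\tr(uX))$ and $\psi(\varpi^{-n}\tr(wY))$. Then $M(\OF)$ acts by conjugation on $X_\xi=\mat0wu0$:
\begin{equation}\label{actioneq}
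 m(A,\mu)\cdot(u,w)=(\mu\,^t\!A^{-1}uA^{-1},\ \mu^{-1}Aw\,^t\!A).
\end{equation}

\section{The oldforms theorem}
We will show that $\lambda_0,\lambda_1,\lambda_2$ is a regular sequence on $\bigoplus_nV(n)$. The operator $\lambda_0$ is injective by definition.

\begin{lemma}\label{lambda1lemma}
Let $f\in V(n)$ and $\lambda_1f\in\lambda_0V(n)$. If $n\geq1$, then $f\in\lambda_0V(n-1)$. If $n=0$ and $\pi$ is infinite-dimensional, then $f=0$.
\end{lemma}
\begin{proof}
Since $\pi(a_1)f$ is fixed by $\bar N(\p^n)$, the vector $f$ is fixed by $\bar N(\p^{n-1})$. For $n=0$, use that $K$ and $\bar N(\p^{-1})$ generate a group containing $\Sp_4(F)$.
\end{proof}

\begin{lemma}\label{criterion}
Let $n\geq1$ and $f\in V(n)$. Then
$$
 \lambda_2f\in V'(n+2)\qquad\Longleftrightarrow\qquad(1-E)(1-E'_n)f=0 .
$$
\end{lemma}
\begin{proof}
We use frequencies at level $n+2$ with $C=1$. Let $f'=\pi(a_2)f$. By (\ref{a2inv}), every frequency of $f'$ is trivial on the hyperplane $X_{22}=0$ of $\Sym(\p^{-1}/\OF)$ and on the hyperplane $Y_{11}=0$ of $\Sym(\p^{n+1}/\p^{n+2})$. So the primitive part of $f'$ is
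$$
 (1-E)(1-E'_{n+2})f'=\pi(a_2)(1-E)(1-E'_n)f .
$$
The $q+1$ elements $m(A,1)$ in the definition of $\lambda_2$ move $X_{22}=0$ to $q+1$ distinct hyperplanes. A non-trivial character is trivial on at most one of them. Therefore the primitive parts of the $q+1$ summands of $\lambda_2f$ have no frequency in common, and their sum vanishes only if each of them does. Now apply (\ref{primeq}).
\end{proof}

\subsection*{Higher level}
\begin{lemma}\label{highlemma}
Assume that $q\geq4$ and $n\geq2$. If $f\in V(n)$ and $\lambda_2f\in V'(n+2)$, then $f\in V'(n)$.
\end{lemma}
\begin{proof}
Choose an inner product on $V$ that is invariant under the compact group $a_1\Si(n-2)a_1^{-1}$. This group contains $N(\p^{-1})$, $M(\OF)$ and $\bar N(\p^{n-1})$. Since $\lambda_2V'(n)\subset V'(n+2)$, we may assume that $f$ is orthogonal to $V'(n)$, and we have to show that $f=0$.

The averages of $f$ over $N(\p^{-1})$ and over $\bar N(\p^{n-1})$ lie in $\lambda_1V(n-1)$ and in $\lambda_0V(n-1)$. They are orthogonal projections of $f$, so both are zero. In particular $f=\sum_\chi f_\chi$, an orthogonal sum over the \emph{non-trivial} characters $\chi$ of $\Sym(\p^{-1}/\OF)$.

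The $M(\OF)$-conjugates of $[0,0,\p^{-1}/\OF]$ are the $q+1$ groups $(\p^{-1}/\OF)\,x\,^tx$, with $x\in{\mathbb P}^1(\OF/\p)$. The character $\chi$ is trivial on such a group exactly when $x$ is a zero of a certain non-zero binary quadratic form. This happens for at most two $x$. Since $f$ is $M(\OF)$-invariant, averaging over $x$ gives
$$
 \|Ef\|^2\leq\frac2{q+1}\|f\|^2 .
$$
The same bound holds for $E'_nf$. By Lemma \ref{criterion},
$$
 0=\|(1-E)(1-E'_n)f\|^2\geq\|f\|^2-\|Ef\|^2-\|E'_nf\|^2\geq\frac{q-3}{q+1}\|f\|^2 .
$$
Hence $f=0$.
\end{proof}

\subsection*{Square-free level}
\begin{lemma}\label{onelemma}
Assume that $\pi$ is not of type IVb, IVc or IVd. If $f\in V(1)$ and $\lambda_2f\in V'(3)$, then $f\in V'(1)$.
\end{lemma}
\begin{proof}
We may assume $V(1)\neq0$. Then $\pi$ is Iwahori-spherical and not of type IVa. Let $P_1=\Si(1)$, and let $I\subset P_1$ be the Iwahori subgroup given by $A_{12}\in\p$. The other two minimal parahoric subgroups properly containing $I$ are
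$$
 P_0=\langle I,n([0,0,\p^{-1}])\rangle,\qquad P_2=\langle I,\bar n([\OF,0,0])\rangle .
$$
Let $P_{ij}=\langle P_i,P_j\rangle$. Then $P_{12}=K$, $P_{01}=a_1Ka_1^{-1}$, and $P_{02}$ is the paramodular group of level $\p$.

The reductive quotient of $P_{02}$ contains $\SL_2(\OF/\p)\times\SL_2(\OF/\p)$. The space $V^I$ is a sum of four pieces, according to whether a vector generates the trivial or the Steinberg representation of each factor. The operators $E$ and $E'_1$ average over the unipotent subgroups opposite to the image of $I$. Therefore $(1-E)(1-E'_1)$ is injective on the piece that is Steinberg for both factors, and it kills the other three. By Lemma \ref{criterion}, $f\in V^{P_0}+V^{P_2}$.

Now consider the complex
$$
 0\to V^{P_{12}}\oplus V^{P_{01}}\oplus V^{P_{02}}\to V^{P_0}\oplus V^{P_1}\oplus V^{P_2}\to V^I\to0,
$$
familiar from the cohomology of $p$-adic groups (\cite{BW}, Chapter X). The first map is $(x,y,z)\mapsto(y-z,x-y,z-x)$, and the second is the sum. The first map is injective since $\pi$ is infinite-dimensional. If the second were not surjective, the contragredient of $\pi$ would contain the sign character of the Iwahori--Hecke algebra of $\Sp_4(F)$, and $\pi$ would be of type IVa.

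The group $P_0$ is conjugate to $P_2$, so all the dimensions can be read from Table A.15 of \cite{NF}, which is Table 1 of \cite{PS}. Outside group IV they satisfy
$$
 2\dim V^K+\dim V^{P_{02}}-2\dim V^{P_2}-\dim V^{P_1}+\dim V^I=0 .
$$
So the complex is exact. Since $f$ is the middle component of an element in the kernel of the sum, $f\in V^{P_{12}}+V^{P_{01}}=V'(1)$.
\end{proof}

\begin{lemma}\label{zerolemma}
Assume that $\pi$ is infinite-dimensional. If $f\in V(0)$ is non-zero, then $\lambda_2f\notin V'(2)$.
\end{lemma}
\begin{proof}
The group $K'=a_1Ka_1^{-1}$ acts through its reductive quotient on the Lagrangian planes in $(\OF/\p)^4$. Let $L^+$ and $L^-$ be the transversal planes with stabilizers $a_1\Si(1)a_1^{-1}$ and $\Si(1)$. For $L=kL^-$ with $k\in K'$, put $f_L=\pi(k)f$. Multiplying $a_2$ on the right by the Weyl element in $K$ that acts on the first and third coordinates gives the corresponding Weyl element of $K'$. It follows that $\lambda_2f=\sum f_L$, summed over the $q+1$ planes $L$ that meet both $L^+$ and $L^-$ in a line. These planes are pairwise transversal.

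The vector $f$ is not fixed by $K'$. So there is a $K'$-map from $V$ onto a non-trivial irreducible constituent $\rho$ of the permutation representation on Lagrangian planes, such that the images $e_L$ of the $f_L$ are unit vectors. The stabilizer of $L$ fixes only the multiples of $e_L$ in $\rho$.

Let $\phi_1$ and $\phi_2$ be the values of $\langle e_L,e_{L'}\rangle$ for planes that meet in a line and for transversal planes. Meeting in a line defines a strongly regular graph of valency $q(q+1)$, whose non-trivial eigenvalues are $q-1$ and $-q-1$. Also $1+q(q+1)\phi_1+q^3\phi_2=0$. Hence
$$
 (\phi_1,\phi_2)=\Big(\frac{q-1}{q(q+1)},-\frac1{q^2}\Big)\qquad\text{or}\qquad(\phi_1,\phi_2)=\Big(-\frac1q,\frac1{q^2}\Big).
$$
If $\lambda_2f\in V'(2)$, then $\sum e_L$ lies in the span of $e_{L^+}$ and $e_{L^-}$. Comparing its norm with the norm of its projection to this span gives
$$
 (q+1)(1+q\phi_2)=\frac{2(q+1)^2\phi_1^2}{1+\phi_2}.
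$$
In the two cases this reads $(q+1)^2=2q$ and $q^2+1=2q$. Both are impossible.
\end{proof}

\subsection*{The main result}
\begin{theorem}\label{oldthm}
Assume that $q\geq4$, and that $\pi$ is not of type IVb, IVc or IVd. Then $\bigoplus_nV(n)$ is a free $\C[\lambda_0,\lambda_1,\lambda_2]$-module. More precisely, the $\lambda_i$ are injective, and for all $n\geq0$
$$
 V(n)=\bigoplus_{\substack{r,i,j,l\geq0\\r+i+j+2l=n}}\lambda_0^i\lambda_1^j\lambda_2^l\,V^{\rm new}(r).
$$
In particular, $P_\pi(t)=\sum_r\dim V^{\rm new}(r)\,t^r$.
\end{theorem}
\begin{proof}
By Lemma \ref{lambda1lemma}, $\lambda_1$ is injective modulo the image of $\lambda_0$. By Lemmas \ref{highlemma}, \ref{onelemma} and \ref{zerolemma}, $\lambda_2$ is injective modulo the images of $\lambda_0$ and $\lambda_1$. If the variables of a positively graded polynomial ring form a regular sequence on a graded module that is bounded below, then the module is free. Any homogeneous lift of a basis of its quotient by the variables is a basis.
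\end{proof}

The theorem fails for $q=3$. Take $n\geq3$, $C=1$ and $\xi=([0,1,0],[1,0,-1])$. Every pair $(u,w)$ in the $M(\OF)$-orbit of $\xi$ has $u_{22}w_{11}=0$ in $\OF/\p$. Taking an irreducible quotient of a compactly induced representation, we find a $\pi$ and a non-zero $f\in V(n)$ all of whose frequencies lie in this orbit. Then $f\notin V'(n)$, but $\lambda_2f\in V'(n+2)$ by Lemma \ref{criterion}. Since $X_\xi$ is invertible modulo $\p$, the representation $\pi$ has positive depth by \cite{MP}, so it is not in group IV.

\section{Double cosets}\label{cosetsec}
From now on $q$ is odd. Let $D_B(n)$, $D_P(n)$ and $D_Q(n)$ be the numbers of orbits of $\Si(n)$ on $B\backslash G$, $P\backslash G$ and $Q\backslash G$. They are the dimensions of the $\Si(n)$-fixed spaces in representations induced from unramified characters of $B$, $P$ and $Q$. The last two are local versions of the usual counts of cusps; we derive them for completeness. Put $\varphi_j=\#(\OF/\p^j)^\times$, with $\varphi_0=1$.

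\begin{proposition}\label{cosetprop}
We have $D_P(n)=n^2+n+1$ and $D_Q(n)=\lfloor(n+2)^2/4\rfloor$. With $\nu$ as in (\ref{nudef}),
$$
 \sum_{n=0}^\infty D_B(n)t^n=\frac{\nu(t)}{(1-t)^2(1-t^2)} .
$$
\end{proposition}
\begin{proof}
We may assume $n\geq1$. For $Q$ we count lines spanned by primitive vectors $(x,y)\in\OF^2\oplus\OF^2$. The number $i=\min(v(y),n)$ is an invariant, and $i=0$ and $i=n$ give one orbit each. For $0<i<n$, write $y=\varpi^iy_0$. We may change $x$ modulo $\p^i$ and $y_0$ modulo $\p^{n-i}$. The only further invariant is therefore $^txy_0$ modulo $\p^{\min(i,n-i)}$, up to units. So $D_Q(n)=\sum_{i=0}^n(\min(i,n-i)+1)$, as asserted.

The set $P\backslash G$ consists of the Lagrangian planes. Every orbit contains the row space of a matrix $(S\ \ 1)$ with $S\in\Sym(\OF)$. A point of $B\backslash G$ above it is a line $\ell$ in the quadratic space $(F^2,S)$. By the factorization of $\Si(n)$, equivalence of pairs $(S,\ell)$ is generated by changes of basis in $\GL_2(\OF)$ and by the following moves, which fix $\ell$:
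\begin{equation}\label{moves}
 S\mapsto\mu S,\qquad S\mapsto S+\varpi^nY,\qquad S\mapsto S+SXS .
\end{equation}
Here $\mu\in\OF^\times$, $X,Y\in\Sym(\OF)$ and $1+SX\in\GL_2(\OF)$. The last move is the action of $n(X)$ followed by a change of basis. We may thus take
$$
 S=\varpi^a[1,0,-d],\qquad v(d)=e,\qquad a+e+a'=n,
$$
where $a,e,a'\geq0$ are invariants. Put
$$
 k=\min(a,a'),\qquad{\mathcal L}=[\OF,\p^e,\p^e],\qquad R=\mat\OF{\p^e}\OF\OF .
$$
Let $\Gamma$ be the group of those $g\in\GL_2(\OF)$ for which $^tgSg$ can be reached from $S$ by (\ref{moves}). Let $N(k,e)$ be the number of $\Gamma$-orbits on ${\mathbb P}^1(F)$, summed over the inequivalent $d$.

If $k=0$, all elements of $\varpi^a{\mathcal L}$ with the same elementary divisors as $S$ can be reached. So all $d$ are equivalent, $\Gamma=R^\times$, and $N(0,e)=e+1$.

If $k\geq1$, the matrices that can be reached form the set $\OF^\times(S+\p^{a+k}{\mathcal L})$. By completing the square, $S+\p^{a+k}{\mathcal L}$ is the orbit of $S$ under $1+\p^kR$. So there are two classes of $d$, distinguished by $\varpi^{-e}d$ modulo squares. This already gives
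$$
 D_P(n)=\binom{n+2}2+\binom n2=n^2+n+1 .
$$
Moreover, $\Gamma$ is generated by $1+\p^kR$ and the similitudes of $S$ in $\GL_2(\OF)$. For $e=0$ there is one orbit if $d$ is not a square, and there are $k+1$ orbits if it is.

Let $k,e\geq1$. The similitudes act on $z\in{\mathbb P}^1(F)$ by $z\mapsto-z$ and by
$$
 z\mapsto\frac{z+d\beta}{\beta z+1}=z+\frac{\beta(d-z^2)}{\beta z+1},\qquad\beta\in\OF .
$$
For each $d$, the sets $v(z)\leq0$ and $v(z)\geq e$ are single orbits. If $0<i=v(z)<e$, the orbit of $z$ is $\pm(z+(d-z^2)\OF+\p^{i+k})$. For $i\neq e/2$, the two classes of $d$ together give $\varphi_{\min(i,e-i,k)}$ orbits. For $i=e/2=h$, put $j_0=\min(h,k)$. A non-square $d$ gives $\varphi_{j_0}/2$ orbits. For $d=\varpi^{2h}$, we treat $\varpi^{-h}z\equiv\pm1$ mod $\p$ separately and find
$$
 \tfrac12(q-3)q^{j_0-1}+\sum_{j=0}^{k-1}\varphi_{\min(h,j)}=\tfrac12\varphi_{j_0}+\max(k-h,0)\,\varphi_h
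$$
orbits.

In all cases, then, $N(k,e)$ is a sum of three terms. The first is $\sum_{i=0}^e\varphi_{\min(i,e-i,k)}$. The second is present for $k\geq1$ and equals $1$ for $e=0$ and $2$ for $e>0$. The third is present for $e=2h$ and equals $\max(k-h,0)\varphi_h$. With $\Phi=\sum_h\varphi_ht^{4h}=(1-t^4)/(1-qt^4)$, we obtain
$$
 \sum_{k,e\geq0}N(k,e)t^{2k+e}=\frac{(1+t^2)\Phi}{(1-t)^2}+\frac{t^2}{(1-t)^2}+\frac{t^2\Phi}{(1-t^2)^2}=\frac{\nu(t)}{(1-t^2)^2}.
$$
Summing over the pairs $(a,a')$ with a given minimum multiplies this by $(1+t)/(1-t)$.
\end{proof}

\section{Large level}
Let $g(\pi)=1$ if $\pi$ is generic, and $g(\pi)=0$ otherwise. Let $\g={\mathfrak{sp}}_4(F)$, the Lie algebra of $G/Z$, and write $\g={\mathfrak n}\oplus{\mathfrak m}\oplus\bar{\mathfrak n}$. For a lattice $\Lambda\subset\g$, let $\Lambda^\perp$ be the dual lattice under the trace form. The regular nilpotent elements of $\g$ form one $G$-orbit, and every other nilpotent element has square zero.

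\subsection*{The germ of the character}
By the theorem of Howe and Harish-Chandra \cite{HC}, near the identity the character of $\pi$ is given, via the exponential map, by a finite sum $\sum_{\mathcal O}c_{\mathcal O}(\pi)\hat\mu_{\mathcal O}$ of Fourier transforms of invariant measures on nilpotent orbits. By Rodier \cite{Ro} and M\oe glin and Waldspurger \cite{MW}, the measures can be normalized, independently of $\pi$, so that the coefficient of the regular orbit is $g(\pi)$.

Fix an integer $k\geq1$ that is large in terms of $F$. In this section we consider only those $\pi$ whose expansion is valid on $\p^k\g(\OF)$. For two numbers attached to such $\pi$, we write $x(\pi)\sim y(\pi)$ if $x(\pi)-y(\pi)$ is $g(\pi)$ times a constant independent of $\pi$.

\begin{lemma}\label{germlemma}
Let $\Lambda$ be a lattice that is conjugate to a sublattice of $\p^k\g(\OF)$ and satisfies $[\Lambda,\Lambda]\subset\p^k\Lambda$. Let $X\in\g$ satisfy $\tr(X[\Lambda,\Lambda])\subset\OF$. Then $\exp Y\mapsto\psi(\tr(XY))$ is a character of the group $\exp\Lambda$. Let $V(\Lambda,X)$ be its eigenspace in $V$.
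\begin{enumerate}
 \item[i)] If $X+\Lambda^\perp$ contains no nilpotent element, then $V(\Lambda,X)=0$.
 \item[ii)] If $X+\Lambda^\perp$ contains no element of square zero, then $\dim V(\Lambda,X)\sim0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q$ is odd and $k$ is large, all terms of degree at least two in the Campbell--Hausdorff series lie in $[\Lambda,\Lambda]$. This gives the first assertion. Integrating the character of $\pi$ against the inverse of our character yields
$$
 \dim V(\Lambda,X)=\sum_{\mathcal O}c_{\mathcal O}(\pi)\,\mu_{\mathcal O}(X+\Lambda^\perp).
$$
Both i) and ii) follow.
\end{proof}

\subsection*{Comparing two levels}
For $c\geq1$, let $B_c$ be the subgroup of $M(\OF)$ defined by $A_{12}\in\p^c$. Let $Y_c(n)$ be the space of vectors that are fixed by $N(\OF)$, $B_c$ and $\bar N(\p^n)$, and are killed by $E$ and $E'_n$.

\begin{lemma}\label{firstcomp}
Fix $c\geq1$. If $n$ is large in terms of $k$ and $c$, then
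$$
 \dim V(n)/V'(n)\sim\dim Y_c(n-2c).
$$
\end{lemma}
\begin{proof}
Let $\Omega^0$ be the set of pairs $(u,w)$ with $u\in[\p^{2c},\p^c,\OF^\times]$ and $w\in[\OF^\times,\p^c,\p^{2c}]$. Let $\Omega=M(\OF)\Omega^0$. This is an open set of primitive pairs. It is the disjoint union of the translates of $\Omega^0$ by $\GL_2(\OF)/\Gamma_0(\p^c)$, and it contains every primitive pair with $wu=0$.

Suppose that $\xi\notin\Omega$ is primitive and that $X_\xi$ is nilpotent. Then $X_\xi^2\neq0$, so $X_\xi$ is regular. An element of $M$ that commutes with $X_\xi$ is a block diagonal polynomial in $X_\xi$. It therefore has the form $z(1+yX_\xi^2)$, and this is a similitude only for $y=0$. So the stabilizer of $\xi$ in $M$ is $Z$.

By compactness, there is a $C\geq\max(k,2c)$ with the following property. Let $\xi\notin\Omega$ be primitive, and let the characteristic polynomial of $X_\xi$ be $t^4$ modulo $\p^C$. Then
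\begin{equation}\label{compacteq}
 X_\xi^2\not\equiv0\bmod\p^C\qquad\text{and}\qquad M_\xi\subset Z(\OF)M(\p^k),
\end{equation}
where $M_\xi$ is the stabilizer in $M(\OF)$ of $\xi$ modulo $\p^C$. We take $n\geq4C$ and use (\ref{primeq}) with this $C$.

The frequencies in $\Omega$ contribute the $m(\Gamma_0(\p^c),\OF^\times)$-invariants of $\bigoplus_{\xi\in\Omega^0}V_n(\xi)$. These are the vectors that are fixed by
$$
 n([\p^{-2c},\p^{-c},\OF]),\qquad\bar n([\p^n,\p^{n-c},\p^{n-2c}]),\qquad m(\Gamma_0(\p^c),\OF^\times)
$$
and killed by $E$ and $E'_n$. The operator $\pi(a_2^{-c})$ maps this space onto $Y_c(n-2c)$.

It remains to show that $\dim V_n(\xi)^{M_\xi}\sim0$ for every primitive $\xi=(u,w)$ outside $\Omega$. For a lattice $\Lambda_0$ with $\p^C{\mathfrak m}(\OF)\subset\Lambda_0\subset\p^k{\mathfrak m}(\OF)$, put
\begin{equation}\label{latticeeq}
 \Lambda={\mathfrak n}(\p^{-C})\oplus\Lambda_0\oplus\bar{\mathfrak n}(\p^{n-C}),\qquad X=\mat0{\varpi^{-n}w}u0 .
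\end{equation}
A power of $a_1$ conjugates $\Lambda$ into $\p^k\g(\OF)$. The diagonal blocks of an element $X'$ of $X+\Lambda^\perp$ have entries in $\p^{-C}$. Since $n\geq4C$, it follows that over $F(\sqrt\varpi)$
\begin{equation}\label{scaleeq}
 \varpi^{n/2}X'\text{ is conjugate to a matrix congruent to }X_\xi\text{ modulo }\varpi^C.
\end{equation}

First take $\Lambda_0=\p^C{\mathfrak m}(\OF)$, so that $V(\Lambda,X)=V_n(\xi)$. By (\ref{scaleeq}) and Lemma \ref{germlemma} i), this space is zero unless the characteristic polynomial of $X_\xi$ is $t^4$ modulo $\p^C$. We may therefore assume (\ref{compacteq}).

Now let $\Lambda_0$ consist of those $Y\in\p^k{\mathfrak m}(\OF)$ with $[Y,X_\xi]\equiv0$ modulo $\p^C$. For $Y\in\p^k{\mathfrak m}(\OF)$, the operator $(e^{{\rm ad}Y}-1)/{\rm ad}Y$ is an automorphism of $\g(\OF)$. So (\ref{compacteq}) gives $M_\xi=Z(\OF)\exp\Lambda_0$. The Jacobi identity shows that $[\Lambda_0,\Lambda_0]\subset\p^k\Lambda_0$. It follows that $[\Lambda,\Lambda]\subset\p^k\Lambda$, and $\tr(X[\Lambda,\Lambda])\subset\OF$ by the definition of $\Lambda_0$. We have $V(\Lambda,X)=V_n(\xi)^{M_\xi}$. By (\ref{compacteq}) and (\ref{scaleeq}), Lemma \ref{germlemma} ii) applies.
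\end{proof}

\begin{lemma}\label{secondcomp}
If $n\geq4k$, then $\dim Y_{k+1}(n)\sim\dim Y_k(n)$.
\end{lemma}
\begin{proof}
Let $H=N(\p^{-k})M(\p^k)\bar N(\p^{n-k})$. Modulo the center this is $\exp\Lambda$, where $\Lambda$ is as in (\ref{latticeeq}) with $C=k$ and $\Lambda_0=\p^k{\mathfrak m}(\OF)$. The subgroup $N(\OF)(B_{k+1}\cap M(\p^k))\bar N(\p^n)$ is normal in $H$ with abelian quotient. The characters of the quotient are given by
$$
 X=\mat a{\varpi^{-n}w}u{-\,^ta},\qquad a=\mat00{\varpi^{-k-1}z}0,
$$
with $u,w\in\Sym(\OF)$ modulo $\p^k$ and $z\in\OF$ modulo $\p$.

The group $B_{k+1}$ permutes these characters. The space $Y_{k+1}(n)$ consists of the $B_{k+1}$-invariants in the sum of those $V(\Lambda,X)$ for which $u_{22}$ and $w_{11}$ are units. The part with $z=0$ is $Y_k(n)$, because $B_k=B_{k+1}M(\p^k)$.

We claim that $B_{k+1}$, taken modulo $\p^k$ and modulo the center, acts freely on the remaining characters. Suppose that $m(\mat\alpha0\gamma\delta,\mu)$ fixes one of them. By (\ref{actioneq}), the entries $u_{22}$ and $w_{11}$ give $\mu\equiv\delta^2\equiv\alpha^2$. So $\alpha\equiv\pm\delta$, and $z\neq0$ forces the plus sign. The entry $u_{12}$ then gives $\gamma\equiv0$. This proves the claim.

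Consequently $\dim Y_{k+1}(n)-\dim Y_k(n)$ is the sum of the numbers $\dim V(\Lambda,X)$ over a set of orbit representatives. Let $X'\in X+\Lambda^\perp$, with blocks $a'$ and $u'$ in place of $a$ and $u$. If $X'^2=0$, then $u'a'$ is symmetric, that is,
$$
 u'_{22}a'_{21}=u'_{11}a'_{12}+u'_{12}(a'_{22}-a'_{11}).
$$
The left side has valuation $-k-1$, while the right side lies in $\p^{-k}$. So there is no such $X'$, and Lemma \ref{germlemma} ii) applies.
\end{proof}

\subsection*{The main result}
\begin{theorem}\label{largethm}
Assume that $q$ is odd. For every $\pi$, the series $P_\pi(t)-g(\pi)\nu(t)$ is a polynomial. Equivalently, there are constants $c_0,c_1,c_2,c_3$, depending on $\pi$, such that
$$
 \dim V(n)=g(\pi)D_B(n)+c_2n^2+c_1n+c_0+c_3(-1)^n
$$
for all large $n$. In particular, if $\pi$ is generic and $q\geq5$, then for all large $h$ the numbers of newforms at the levels $4h$, $4h+1$, $4h+2$ and $4h+3$ are
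$$
 (q^2-1)q^{h-2},\qquad2(q-1)q^{h-1},\qquad3(q-1)q^{h-1},\qquad2(q-1)q^{h-1}.
$$
\end{theorem}
\begin{proof}
Let $\pi_0$ be an irreducible unramified principal series representation. Choose $k$ so large that the expansions of both $\pi$ and $\pi_0$ are valid on $\p^k\g(\OF)$. By Lemma \ref{lambda1lemma}, for $n\geq4$ the coefficient of $t^n$ in $P_\pi$ is
$$
 p_n(\pi)=\dim V(n)/V'(n)-\dim V(n-2)/V'(n-2).
$$
Apply Lemma \ref{firstcomp} to the first term with $c=k+1$, and to the second with $c=k$. For large $n$, Lemma \ref{secondcomp} then gives
$$
 p_n(\pi)\sim\dim Y_{k+1}(n-2k-2)-\dim Y_k(n-2k-2)\sim0 .
$$
Hence $p_n(\pi)=g(\pi)p_n(\pi_0)$. By Proposition \ref{cosetprop}, $P_{\pi_0}=\nu$. The last assertion follows from Theorem \ref{oldthm} by expanding (\ref{nudef}).
\end{proof}

\section{Newforms and Bessel models}
Let $d$ run through four representatives of $F^\times/F^{\times2}$ with $v(d)\in\{0,1\}$. Put $S_d=[-d,0,1]$, and let $\theta_d(n(X))=\psi(\tr(S_dX))$. Let $J_d$ be the largest quotient of $V$ on which $N$ acts by $\theta_d$. The stabilizer of $\theta_d$ in $M$ is $M_d=T_d\rtimes\langle s\rangle$, where
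$$
 T_d=\{m(A,\det A):\ ^t\!AS_dA=\det(A)S_d\},\qquad s={\rm diag}(1,-1,1,-1).
$$
Let $J_d^+$ be the subspace of $J_d$ fixed by $s$.

A Bessel functional for a character $\chi$ of $T_d$ is an element of ${\rm Hom}_{T_d}(J_d,\chi)$. It is unique up to scalars, and the characters that occur are known; see \cite{PT} and \cite{RS}. If $d$ is not a square, then $J_d$ is the direct sum of these characters, and $s$ interchanges $\chi$ and $\chi^{-1}$. A pair $\chi\neq\chi^{-1}$ then contributes $1$ to $\dim J_d^+$. A character with $\chi^2=1$ contributes $1$ or $0$, according to the sign of $s$ on its Bessel functional. If $\pi$ is not generic, all four spaces $J_d$ are finite-dimensional by \cite{MW}.

\begin{theorem}\label{besselthm}
Assume that $q\geq5$ is odd, and that $\pi$ is not generic and not of type IVb, IVc or IVd. Then the total number of newforms of $\pi$ is
$$
 b=\sum_{r}\dim V^{\rm new}(r)=\sum_d\dim J_d^+ .
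$$
If $r_1,\dots,r_b$ are their levels, then $\dim V(n)=\sum_{r_i\leq n}\lfloor(n-r_i+2)^2/4\rfloor$ for all $n$.
\end{theorem}
\begin{proof}
We have $M/Z\cong F^\times\times{\rm PGL}_2(F)$, and its spherical Hecke algebra is ${\mathcal H}=\C[\lambda_1^{\pm1},\lambda_2]$. The element $\lambda_1^{-1}\lambda_2$ is the adjacency operator of the tree of ${\rm PGL}_2(F)$. The space $V^{M(\OF)}$ is the union of the spaces $\lambda_1^{-j}V(n)$. By Theorem \ref{oldthm}, it is a free ${\mathcal H}$-module of rank $b$.

We compute this rank from the filtration of $V$ by the $M$-orbits of characters of $N$; see \cite{BZ}. As a representation of $M$, its graded pieces are
$$
 V_N,\qquad{\rm ind}_{M'}^MJ',\qquad\bigoplus_d{\rm ind}_{M_d}^MJ_d .
$$
Here ${\rm ind}$ is compact induction, $J'$ is the twisted Jacquet module for the character $\psi(X_{22})$, and $M'$ is the stabilizer of this character.

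The $M(\OF)$-invariants of $V_N$ are finite-dimensional, so they have rank zero.

Since $\pi$ is not generic, the unipotent radical of $M'$ acts trivially on $J'$. Thus $J'$ is the Whittaker quotient of the Jacquet module along a Klingen parabolic subgroup, and it is finite-dimensional. Let $T$ be the diagonal torus. The $M(\OF)$-invariants of the second piece are the $T(\OF)$-invariants of ${\rm ind}_{T\cap M'}^TJ'$, and ${\mathcal H}$ acts on them through the Satake embedding into $\C[T/ZT(\OF)]$. They are killed by a non-zero polynomial in $a_2\in T\cap M'$. Since $\C[T/ZT(\OF)]$ is a domain integral over ${\mathcal H}$, they are killed by a non-zero element of ${\mathcal H}$. So they also have rank zero.

For the third piece, put $h(l,m)={\rm diag}(\varpi^{l+2m},\varpi^{l+m},1,\varpi^m)$. By Lemma 2-4 of \cite{Sug}, $M$ is the disjoint union of the sets $M_dh(l,m)M(\OF)$ with $l\in\Z$ and $m\geq0$. Evaluating at the $h(l,m)$, the main tower of \cite{PS}, we obtain
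$$
 ({\rm ind}_{M_d}^MJ_d)^{M(\OF)}=\bigoplus_{l\in\Z,\ m\geq0}J_{d,m}.
$$
Here $J_{d,m}$ consists of the vectors in $J_d^+$ fixed by $T_d\cap h(0,m)M(\OF)h(0,m)^{-1}$. These spaces increase with $m$, and their union is $J_d^+$.

In the tree, $m$ is the distance from the vertex, edge or apartment stabilized by $T_d$. A vertex at distance $m+1$ has exactly one neighbor at distance $m$. Hence $\lambda_2$ raises the largest $m$ in the support of a function by one, and on the top terms it is the inclusion $J_{d,m}\subset J_{d,m+1}$, up to a shift of $l$. The operator $\lambda_1$ shifts $l$ by one. By induction on $m$, the module is free, with basis given by bases of complements of $J_{d,m-1}$ in $J_{d,m}$ (where $J_{d,-1}=0$). Its rank is $\dim J_d^+$.

This proves the formula for $b$. The last assertion follows from Theorem \ref{oldthm}.
\end{proof}

\subsection*{The Iwahori-spherical representations}
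\begin{theorem}\label{tablethm}
Assume that $q\geq5$ is odd. For the Iwahori-spherical representations, $\dim V(n)$ and $P_\pi$ are as given in Table \ref{table}.
\end{theorem}

\begin{table}[!htb]
\caption{Siegel vectors of every level $\p^n$ in the Iwahori-spherical representations. The functions $D_B$, $D_P$ and $D_Q$ are given in Proposition \ref{cosetprop}.}\label{table}
$$
\begin{array}{llccl}
\toprule
\text{type}&\dim V(n)&n=2&n=3&P_\pi(t)\\
\midrule
{\rm I}&D_B&12&26&\nu\\
{\rm IIa,\ VIa}&D_B-D_P&5&13&\nu-1-t-t^2-t^3\\
{\rm IIIa}&D_B-D_Q&8&20&\nu-1\\
{\rm IVa}&D_B-D_P-D_Q+1&2&8&\nu-1-2t-2t^2\\
{\rm Va}&D_B-2D_P+D_Q&2&6&\nu-1-2t-2t^2-2t^3\\
\midrule
{\rm IIb}&D_P&7&13&1+t+t^2+t^3\\
{\rm IIIb,\ Vd,\ VId}&D_Q&4&6&1\\
{\rm Vb,\ Vc,\ VIb}&D_P-D_Q&3&7&t+t^2+t^3\\
{\rm VIc}&0&0&0&0\\
\midrule
{\rm IVb}&D_P-1&6&12&2t+2t^2\\
{\rm IVc}&D_Q-1&3&5&t+t^2-t^3\\
{\rm IVd}&1&1&1&1-t-t^2+t^3\\
\bottomrule
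\end{array}
$$
\end{table}

\begin{proof}
We use the composition series in Sect.\ 2.2 of \cite{NF}. The constituents in each group add up to a principal series representation, with fixed space of dimension $D_B(n)$. The sums
$$
 {\rm IIb},\quad{\rm IVb+IVd},\quad{\rm Vb+Vd},\quad{\rm Vc+Vd},\quad{\rm VIb+VId}
$$
are induced from unramified characters of $P$ and give $D_P(n)$. The sums IIIb, IVc+IVd and VIc+VId are induced from unramified characters of $Q$ and give $D_Q(n)$. So it suffices to treat Vd and VId.

Both are spherical. By Theorem \ref{oldthm}, $\dim V(n)\geq\lfloor(n+2)^2/4\rfloor=D_Q(n)$ for both. For VId this forces equality. A representation of type Vd has exactly one Bessel model, and it belongs to the unramified field extension; see Table 2 of \cite{PS}. By Theorem \ref{besselthm}, its spherical vector is its only newform, and equality holds again.
\end{proof}

\section{Siegel modular forms}\label{globalsec}
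Let $S_k(N)$ be the space of Siegel cusp forms of degree $2$ and weight $k$ on $\Gamma_0(N)$. For a positive integer $a$, put $(\lambda_1(a)F)(Z)=F(aZ)$. For a prime $p$, put
$$
 (\lambda_2(p)F)(Z)=\sum_gF(gZ\,^tg),\qquad g\in\SL_2(\Z)\backslash\{g\in M_2(\Z):\det g=p\},
$$
and define $\lambda_2(b)$ by complete multiplicativity. Let $S_k^{\rm new}(N)$ be the orthogonal complement, under the Petersson product, of
$$
 \sum_{p\mid N}\big(S_k(N/p)+\lambda_1(p)S_k(N/p)\big)+\sum_{p^2\mid N}\lambda_2(p)S_k(N/p^2).
$$

\begin{theorem}\label{globalthm}
Let $N$ be prime to $6$. Then
$$
 S_k(N)=\bigoplus_{N'\mid N}\ \bigoplus_{ab^2\mid N/N'}\lambda_1(a)\lambda_2(b)\,S_k^{\rm new}(N'),
$$
and each of the maps $\lambda_1(a)\lambda_2(b)$ occurring here is injective.
\end{theorem}
\begin{proof}
In adelic terms, $S_k(N)$ is an orthogonal sum of spaces $\bigotimes_pV_p(v_p(N))$. The sum is over the cuspidal representations with trivial central character and the appropriate archimedean component, counted with multiplicity. Up to non-zero scalars, $\lambda_1(p)$ and $\lambda_2(p)$ act as the local operators $\lambda_1$ and $\lambda_2$ at $p$.

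The local components are unitary and infinite-dimensional. So they are not of type IVb, IVc or IVd; see Table A.2 of \cite{NF}. Choose each $V_p^{\rm new}(r)$ to be the orthogonal complement of the old vectors. Then $S_k^{\rm new}(N)$ is the sum of the spaces $\bigotimes_pV_p^{\rm new}(v_p(N))$. The assertion now follows from Theorem \ref{oldthm}.
\end{proof}

Unlike in degree $1$, a single automorphic representation contributes to $S_k^{\rm new}(N)$ for many $N$, and Table \ref{table} says exactly how often. A Saito--Kurokawa lift of level $1$ is of type IIb at every prime. It contributes one newform for each $N$ prime to $6$ that is free of fourth powers, and none for the other $N$ prime to $6$. An eigenform of level $1$ that is of type I at a prime $p\geq5$ contributes
$$
 1,\quad2,\quad4,\quad4,\quad p+1,\quad2(p-1),\quad3(p-1),\quad2(p-1),\quad p^2-1,\quad\dots
$$
newforms at the levels $1,p,p^2,\dots$

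\end{document}
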